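\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[margin=10mm]{caption}
\usepackage{amssymb, amsmath, amsthm, lmodern, microtype, booktabs, tikz, hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Modular flow and the entanglement of chiral edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the chiral central charge of a two-dimensional quantum spin system bounds the entanglement of its edge from below. We assume that the bulk obeys the area law up to rapidly decaying corrections, and we define $c_-$ by the bulk modular commutator. We prove that on every edge, pure or mixed, an interval of length $\ell$ carries on average an entropy of at least $(|c_-|/6-o(1))\log\ell$ in excess of the bulk contribution. This is the value predicted for a purely chiral conformal field theory. The proof uses no Hamiltonian, symmetry or effective description of the edge, and it allows arbitrary interactions and anyons. The bound follows from an inequality between two conditional mutual informations that holds for every state of a finite system.
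\end{abstract}

\section{Introduction}

A gapped two-dimensional quantum system can be terminated in many ways, and most properties of its boundary depend on this choice. In a chiral phase, some gapless modes are expected to survive every choice. When these modes are described by a conformal field theory with central charges $c_L$ and $c_R$, the difference $c_-=c_L-c_R$ is believed to be determined by the bulk \cite{kitaev}. The sum $c_{\rm tot}=c_L+c_R$ depends on the boundary, but it cannot be smaller than $|c_-|$. An interval of length $\ell$ in the vacuum of such a theory has entropy $\frac{c_{\rm tot}}{6}\log\ell$ \cite{hlw,cc}. To leading order, field theory therefore predicts
\begin{equation}\label{eq:prediction}
S_{\rm edge}(\ell)\geq\frac{|c_-|}{6}\log\ell .
\end{equation}

There are now several proposals for defining $c_-$ without field theory. For invertible phases, Sopenko constructed an index from the statistics of twist defects \cite{sopenko24} and refined it using reflection positivity \cite{sopenko25}. More recently, he defined an index through modular flow \cite{sopenko26}, in the algebraic framework for invertible phases developed with Jones and Thorngren \cite{jst}. For states obeying the area law, with or without anyons, Kim, Shi, Kato and Albert expressed $c_-$ as a commutator of two modular Hamiltonians \cite{kska1,kska2}.

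Such invariants distinguish phases. But $c_-$ is also supposed to count the modes that the edge must have, and this does not follow from invariance. The derivation of \eqref{eq:prediction} assumes that the edge is conformal and splits into left-moving and right-moving parts. A microscopic edge may be disordered or non-relativistic, and its state need not be the ground state of any local Hamiltonian. Does a microscopically defined $c_-$ force the entanglement \eqref{eq:prediction} on all such edges? If it does, where does the coefficient $1/6$ come from in the absence of conformal symmetry?

\subsection{Edge entanglement and the chiral central charge}

In this paper, we prove \eqref{eq:prediction} with $c_-$ defined by the modular commutator. We consider a state of a spin system on a half-plane. Far from the boundary, we require the area law to hold up to corrections that decay faster than any power. The form of the area law we use is the axiom {\bf A1} of the entanglement bootstrap \cite{skk}, which is the standard assumption under which the modular commutator is an invariant. Near the boundary, we require nothing.

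Take a long thin rectangle adjacent to the boundary, and subtract from its entropy the area law contribution of the three sides that pass through the bulk. Our main result, Theorem \ref{thm:main}, states that the remainder is at least
$$
\Big(\frac{|c_-|}{6}-o(1)\Big)\log\ell ,
$$
where $\ell$ is the length of the rectangle. If the state is not translation invariant, the entropy is averaged over the position of the rectangle. In particular, an edge with $S_{\rm edge}(\ell)\simeq\frac{c_{\rm tot}}{6}\log\ell$ has $c_{\rm tot}\geq|c_-|$, whatever the origin of the logarithm. Purely chiral conformal edges are expected to attain the bound; see \cite{es} for the integer quantum Hall edge. We are not aware of an earlier proof of \eqref{eq:prediction} for general interacting states.

Behind this result is an inequality for three consecutive intervals $A,B,C$ of the edge. Strong subadditivity and weak monotonicity give two nonnegative combinations of their edge entropies,
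$$
I_1=\CS(AB)+\CS(BC)-\CS(B)-\CS(ABC),\qquad I_2=\CS(AB)+\CS(BC)-\CS(A)-\CS(C).
$$
In a conformal vacuum, they satisfy $e^{-6I_1/c_{\rm tot}}+e^{-6I_2/c_{\rm tot}}=1$. This relation was used in \cite{kllms} as a microscopic definition of $c_{\rm tot}$. For small $I_1$, it reads $I_2\simeq\frac{c_{\rm tot}}{6}\log(1/I_1)$. Theorem \ref{thm:finite} states that every edge obeys
\begin{equation}\label{eq:tradeoff}
I_2\gtrsim\frac{|c_-|}{6}\log\frac1{I_1}.
\end{equation}
This theorem has no hypothesis on the state. The violation of the area law enters it as an explicit error term.

\subsection{Modular flow and its light cone}

Let us explain the origin of \eqref{eq:tradeoff}. We evolve the state by the unitary $\rho_{AB}^{it}$, where $\rho_{AB}$ is the density matrix of $AB$, and follow $I_1$ and $I_2$ as functions of $t$.

The first ingredient is a drift. The modular commutator is the rate at which the modular flow of one region changes the entropy of another \cite{zsslk,fan}. Li, Lin, McGreevy and Shi showed that this rate is constant in time if the area law is exact, and concluded that an exact area law forces $c_-=0$ \cite{llms}. Yang made their argument quantitative and obtained a lower bound on the violation of the area law in the bulk \cite{yang1}. We apply the same mechanism to regions that reach the edge. The edge then enters both $I_1$ and $I_2$ in an uncontrolled way, but it cancels from their difference, which changes at the constant rate $\pi c_-/3$.

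The second ingredient is a light cone. If $I_1$ is small at $t=0$, it stays small until $|t|\simeq\frac1{2\pi}\log(1/I_1)$. The constant $2\pi$ is the one in the bound on chaos \cite{mss,dbl}, and it comes from analyticity in a strip of width $1/2$.

Until this time, $I_2$ has to absorb the whole drift. We choose the direction of the flow in which $I_2$ decreases. Since $I_2$ remains nonnegative, its initial value must be at least
$$
\frac{\pi|c_-|}{3}\cdot\frac1{2\pi}\log\frac1{I_1}.
$$
This is \eqref{eq:tradeoff}. To obtain \eqref{eq:prediction}, we take $A$ short and $B$, $C$ of length $\ell/2$. Then $I_2$ is the edge entropy $S_{\rm edge}(\ell)$, and concavity of the entropy makes $I_1$ at most of order $S_{\rm edge}(\ell)/\ell$.

{\bf Disclaimer.} We treat only bosonic spin systems. In Theorem \ref{thm:main}, the area law is an assumption. It is expected to hold for suitable representatives of a chiral phase, but we do not verify it for any chiral model, and without it the modular commutator can take spurious values \cite{gl}. We also do not prove that the modular commutator agrees with the indices of \cite{sopenko25,sopenko26}.

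\subsection{Organization of the paper}

In Section \ref{sec:edges}, we define the class of states we work with, their chiral central charge, and the entropy of the edge.

In Section \ref{sec:drift}, we prove that modular flow changes $I_1-I_2$ at a constant rate for an arbitrary edge.

In Section \ref{sec:bound}, we prove the inequality between $I_1$ and $I_2$ and deduce the logarithmic bound.

In Appendix \ref{app:markov}, we establish the light cone estimate and its consequences for approximate Markov chains of finite-dimensional systems.

\section{Edges of 2d quantum spin systems}\label{sec:edges}

\subsection{Entropies and modular Hamiltonians}

We consider a spin system on the half-plane $\ZZ\times\ZZ_{\geq0}$ whose on-site Hilbert spaces have dimension at most $q$, with $q\geq2$. Let $\omega$ be a state on it, not necessarily pure. Each argument below takes place in a finite set of sites $\Lambda$. We purify $\omega|_\Lambda$ to a unit vector $\psi\in\CH_\Lambda\otimes\CH_\Lambda$ and regard the second factor as one additional site. A {\it region} is a set of sites, and a union of disjoint regions is denoted by juxtaposition. The letter $\mathsf C$ denotes universal constants that may change from line to line.

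For a region $Y$, we let $\rho_Y$ be its density matrix and $S(Y)$ its von Neumann entropy. We write
$$
S(P|Q)=S(PQ)-S(Q),\qquad I(P:E|Q)=S(P|Q)-S(P|QE).
$$
We use strong subadditivity $I(P:E|Q)\geq0$ and the equivalent weak monotonicity $S(P|Q)+S(P|Q')\geq0$, valid for disjoint regions \cite{lr}. We also use the chain rule $I(P:EE'|Q)=I(P:E|Q)+I(P:E'|QE)$.

The {\it modular Hamiltonian} $K_Y$ is equal to $-\log\rho_Y$ on the support of $\rho_Y$ and to zero on its kernel. For two regions $Y,Z$, we define
\begin{equation}\label{eq:bracket}
\{Y,Z\}=i\langle\psi,[K_Y,K_Z]\psi\rangle=-2\operatorname{Im}\langle K_Y\psi,K_Z\psi\rangle .
\end{equation}
Inner products are anti-linear in the first argument. The bracket depends only on $\rho_{Y\cup Z}$. It vanishes if $Y$ and $Z$ are disjoint. It also vanishes if $Z\subset Y$, because $K_Y$ commutes with $\rho_Y$, and hence if $Y\subset Z$. Finally, the Schmidt decomposition gives
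\begin{equation}\label{eq:flip}
f(K_Y)\psi=f(K_{Y^c})\psi
\end{equation}
for any function $f$, where the complement $Y^c$ is taken in the purified system.

\subsection{The area law}

Fix a positive integer $r$ and divide the half-plane into squares of $r\times r$ sites, which we call {\it blocks}. We label them by a column $i\in\ZZ$ and a row $j\geq0$, so that row $0$ is adjacent to the boundary. From now on, expressions such as $[a,b]\times[c,d]$ denote unions of blocks, and widths are measured in blocks.

A rectangle $P$ is called {\it interior} if it lies in rows $2,\dots,6$. Its {\it collar} is the ring of blocks outside $P$ that touch it along a side or at a corner. The collar does not meet row $0$. A subset $Q$ of the collar is called an {\it arc} if it is connected in the cyclic order, and both $Q$ and its complement $Q'$ in the collar contain a block sharing a side with $P$.

\begin{definition}\label{def:area}
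Let $\delta_r(w)$ be the supremum of $S(P|Q)+S(P|Q')$ over all interior rectangles $P$ of width at most $w$ and all arcs $Q$. We say that $\omega$ {\it obeys the area law in the bulk} if $\delta_r(w)\leq w\,\eta(r)$ for a positive function $\eta$ such that $\eta(r)=O(r^{-k})$ for every $k$.
\end{definition}

In $S(P|Q)+S(P|Q')$, all contributions that are local along the boundaries of the regions cancel, and so does the topological entanglement entropy. The vanishing of this combination is the axiom {\bf A1} of \cite{skk}. We use it only through the following standard consequence.

\begin{lemma}\label{lma:shield}
Let $P$ be an interior rectangle of width at most $w$. Let $G$ be a region disjoint from $P$ that meets the collar of $P$ in an arc $Q$, and let $Q\subset G'\subset G$. Then $I(P:G\setminus G'\,|\,G')\leq\delta_r(w)$.
\end{lemma}
\begin{proof}
The left-hand side is $S(P|G')-S(P|G)$. Strong subadditivity gives $S(P|G')\leq S(P|Q)$. Since $G$ and $Q'$ are disjoint, weak monotonicity gives $-S(P|G)\leq S(P|Q')$.
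\end{proof}

Note that $G$ may contain sites at the boundary, as well as the purifying site.

\subsection{The chiral central charge}

Let $n_i$ be the block $(i,5)$, and let $x_i=[i-1,i+1]\times\{6\}$. The three regions $n_{i+1}$, $n_{i-1}n_i$ and $x_i$ divide a rectangle into sectors that meet at a point. Their {\it modular commutator} \cite{kska1} is
$$
J_r(i)=\{\,n_{i-1}n_in_{i+1},\ n_{i-1}n_ix_i\,\}.
$$

\begin{definition}\label{def:edge}
We say that $\omega$ is an {\it edge state with chiral central charge $c_-$} if it obeys the area law in the bulk and $J_r(i)\to\frac{\pi}{3}c_-$ as $r\to\infty$, uniformly in $i$.
\end{definition}

The sign of $c_-$ depends on the orientation and plays no role below. At scale $r$, both conditions involve only sites at distance at least $r$ from the boundary.

\begin{example}\label{ex:strip}
Suppose $\omega$ is the restriction to the half-plane of a state on the plane, and that it satisfies Definition \ref{def:edge}. Then any state that coincides with $\omega$ outside a strip of finite width along the boundary is an edge state with the same $c_-$. Inside the strip, we may add degrees of freedom and change the state in any way compatible with the bulk.
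\end{example}

\subsection{The entropy of the edge}

Let $s_i=\frac12 I(n_i:x_i|n_{i-1})$. If the entropy of a disk in the bulk is $\alpha$ times its perimeter plus a constant, then $s_i=\alpha r$. Thus $s_i$ is the area law contribution of the top side of $n_i$. For a rectangle $R=[i,k]\times[0,5]$ adjacent to the boundary, we set
$$
\CS(R)=S(R)-\sum_{j=i}^k s_j .
$$

Fix a translation invariant mean on bounded sequences indexed by $\ZZ$. We denote by a bar the mean of a quantity over its horizontal translates by whole blocks. For a translation invariant state, the bar has no effect.

\begin{definition}\label{def:entropy}
The {\it edge entropy} of an interval of $m\geq2$ blocks is
$$
\CE_r(m)=\overline{\CS}\big([1,m]\times[0,5]\big)-\overline{\CS}\big([1,2]\times[0,5]\big).
$$
\end{definition}

The second term removes the contribution of the two vertical sides. The function $\CE_r(m)$ is concave in $m$. To see this, apply strong subadditivity to two rectangles of width $m$ shifted by one block, note that the terms $s_j$ cancel, and take the mean.

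\begin{figure}
\centering
\begin{tikzpicture}[scale=.6]
\fill[orange!15] (-2,0) rectangle (8,2);
\fill[orange!15] (-1,2) rectangle (1,6);
\draw[gray!30] (-3,0) grid (15,8);
\draw[very thick] (-2,0) rectangle (0,6);
\draw[very thick] (0,0) rectangle (8,6);
\draw[very thick] (8,0) rectangle (13,6);
\draw[very thick] (-2,6) rectangle (9,7);
\draw[orange, line width=2.5pt] (-3,0) -- (15,0);
\node at (-1.5,3.5) {$A$};
\node at (4.5,3.5) {$B$};
\node at (10.5,3.5) {$C$};
\node at (3.5,6.5) {$X$};
\foreach \j in {0,...,7} \node at (-3.6,\j+.5) {\scriptsize $\j$};
\node at (-1.5,-.6) {\scriptsize $-1$};
\node at (-.5,-.6) {\scriptsize $0$};
\node at (.5,-.6) {\scriptsize $1$};
\node at (7.5,-.6) {\scriptsize $b$};
\node at (12.5,-.6) {\scriptsize $b+b'$};
\end{tikzpicture}
\caption{The regions $A,B,C,X$. Each square is a block, and the boundary of the system is the orange line. The shaded part of $AB$ is the region $V$ of Section \ref{sec:drift}.}
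\label{fig:regions}
\end{figure}

For integers $b\geq2$ and $b'\geq1$, we introduce the regions (see Fig. \ref{fig:regions})
\begin{gather*}
A=[-1,0]\times[0,5],\qquad B=[1,b]\times[0,5],\qquad C=[b+1,b+b']\times[0,5],\\
X=[-1,b+1]\times\{6\},\qquad \Lambda=[-2,b+b'+2]\times[0,7],
\end{gather*}
and the nonnegative quantities
\begin{equation}\label{eq:I12}
I_1=I(A:C|B),\qquad I_2=S(B|C)+S(B|AX).
\end{equation}
We write $H=AB$. We let $N_A$ and $N_B$ be the top rows of $A$ and $B$, and $N=N_AN_B$. We also use the abbreviations
$$
\delta=\delta_r(b+3),\quad J=J_r(0),\quad L_A=1+|A|\log q,\quad L=1+|\Lambda|\log q,
$$
where $|A|=12r^2$ and $|\Lambda|=8(b+b'+5)r^2$ are the numbers of sites.

\begin{lemma}\label{lma:edge}
We have $I_1=\CS(AB)+\CS(BC)-\CS(B)-\CS(ABC)$ and
$$
\big|I_2-\CS(AB)-\CS(BC)+\CS(A)+\CS(C)\big|\leq(b+1)\delta .
$$
\end{lemma}
\begin{proof}
In the first identity, the terms $s_j$ cancel. For the second, we write $I_2=S(B|C)+S(B|A)-I(B:X|A)$. It is then enough to show that $I(B:X|A)$ differs from $2\sum_{k=1}^bs_k$ by at most $(b+1)\delta$.

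By Lemma \ref{lma:shield} with $P=X$, both $S(X|N_A)-S(X|A)$ and $S(X|N)-S(X|H)$ lie in $[0,\delta]$. Hence $I(B:X|A)$ differs by at most $\delta$ from
$$
I(N_B:X|N_A)=\sum_{k=1}^b\Big(S(n_k|n_{-1}\cdots n_{k-1})-S(n_k|n_{-1}\cdots n_{k-1}X)\Big).
$$
The two conditioning regions in the $k$-th term meet the collar of $n_k$ in the arcs $n_{k-1}$ and $n_{k-1}x_k$. By Lemma \ref{lma:shield} with $P=n_k$, this term differs by at most $\delta$ from $S(n_k|n_{k-1})-S(n_k|n_{k-1}x_k)=2s_k$.
\end{proof}

\section{Entropy transport by modular flow}\label{sec:drift}

In this section, $\omega$ is an arbitrary state and $r,b,b'$ are fixed. We study the vectors
$$
\psi_t=e^{-itK_H}\psi=\rho_H^{it}\psi,\qquad t\in\RR .
$$
A subscript $t$ means that a quantity is computed from $\psi_t$. In particular, $\{Y,Z\}_t$ is formed from the modular Hamiltonians of $\psi_t$. We write $I_1(t)$ and $I_2(t)$ for the quantities \eqref{eq:I12} in $\psi_t$.

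\subsection{The drift}

\begin{prop}\label{prop:drift}
Let $T\geq1$ be such that $\delta e^{2\pi T}\leq1$. Then for all $|t|\leq T$,
$$
\Big|\big(I_1(t)-I_2(t)\big)-\big(I_1(0)-I_2(0)\big)-Jt\Big|\leq\mathsf C L^4\,T\,\big(\delta e^{2\pi T}\big)^{1/12}.
$$
\end{prop}

Let us first reduce the statement to a property of a single entropy. By \eqref{eq:I12},
$$
I_1-I_2=S(AX)+S(AB)-S(B)-S(ABC)+S(C)-S(ABX).
$$
The flow preserves $\rho_H$ and acts only on $H$. Therefore it preserves the entropy of any region that is contained in $H$, contains $H$, or is disjoint from $H$. This applies to all terms except the first, so that
\begin{equation}\label{eq:difference}
I_1(t)-I_2(t)=S(AX)_t+\text{const}.
\end{equation}

The density matrix of $AX$ is a real-analytic function of $t$, so its eigenvalues and eigenvectors can be chosen real-analytic \cite[Ch. II, \S6]{kato}. Each eigenvalue either vanishes identically or has isolated zeros. Thus $S(AX)_t$ is continuous, and outside a discrete set of times
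\begin{equation}\label{eq:derivative}
\frac{d}{dt}S(AX)_t=\Tr\Big(\frac{d\rho_{AX}}{dt}K_{AX}\Big)=\{H,AX\}_t .
\end{equation}
The right-hand side is bounded by \eqref{eq:moments}, so we may integrate this identity. It remains to show that $\{H,AX\}_t$ stays close to $J$.

\subsection{Markov conditions}

We need the following subregions of $H$:
\begin{gather*}
W_A=\{-1\}\times[2,5],\qquad F=[0,1]\times[2,5],\qquad W_B=[2,b]\times[2,5],\\
V=H\setminus W_AW_B,\qquad A_+=[-1,0]\times[4,5],\qquad B_+=\{1\}\times[3,5].
\end{gather*}
We set $A_-=A\setminus A_+$ and $B_-=B\setminus B_+$. We let $V_+$, $V_-$ and $V_0$ be the parts of $V$ in the rows $j\geq3$, $j\leq3$ and $j=3$, respectively. Finally, $Y$ denotes from now on the complement of $HX$ in the purified system.

Each line of Table \ref{tab:markov} satisfies the assumptions of Lemma \ref{lma:shield}, with the arc given in the last column. Thus for each line,
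\begin{equation}\label{eq:table}
I(P:G\setminus G'\,|\,G')\leq\delta\quad\text{at }t=0 .
\end{equation}
Lines 3--7 involve only subregions of $H$, so they hold for all $t$.

\begin{table}[h]
\centering
\begin{tabular}{cllll}
\toprule
 & $P$ & $G$ & $G'$ & arc $Q$\\
\midrule
1 & $X$ & $H$ & $N$ & $N$\\
2 & $F$ & $(H\setminus F)Y$ & $H\setminus F$ & the collar without its top row\\
3 & $N_B$ & $A$ & $A_+$ & $\{0\}\times[4,5]$\\
4 & $B_+$ & $B_-(A\setminus F)$ & $B_-$ & $\{(1,2)\}\cup(\{2\}\times[2,5])$\\
5 & $W_A$ & $H\setminus W_A$ & $A\setminus W_A$ & $\{(-1,1)\}\cup(\{0\}\times[1,5])$\\
6 & $W_B$ & $V$ & $B\setminus W_B$ & $([1,b]\times\{1\})\cup(\{1\}\times[1,5])$\\
7 & $V\setminus V_-$ & $V_-$ & $V_0$ & $V_0$\\
8 & $X$ & $A$ & $N_A$ & $N_A$\\
9 & $N_A$ & $X$ & $x_0$ & $x_0$\\
10 & $N_A$ & $N_B$ & $n_1$ & $n_1$\\
\bottomrule
\end{tabular}
\caption{The Markov conditions used in Section \ref{sec:drift}.}
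\label{tab:markov}
\end{table}

To keep track of lines 1 and 2 at later times, we define
$$
\eps(t)=\delta+I(H\setminus N:X\,|\,N)_t+I(F:Y\,|\,H\setminus F)_t .
$$

\begin{lemma}\label{lma:flowed}
For all $t$, we have $I(A_-:X|A_+)_t\leq\eps(t)$ and $I(B_+:Y|B_-)_t\leq\eps(t)$.
\end{lemma}
\begin{proof}
By the chain rule and strong subadditivity,
$$
I(A_-:X|A_+)_t\leq I(A_-:N_B|A_+)+I(A_-:X|A_+N_B)_t .
$$
The first term is at most $\delta$ by line 3. Since $N\subset A_+N_B$, the second is at most $I(H\setminus N:X|N)_t$. In the same way,
$$
I(B_+:Y|B_-)_t\leq I(B_+:A\setminus F\,|\,B_-)+I\big(B_+:Y\,|\,B_-(A\setminus F)\big)_t .
$$
The first term is at most $\delta$ by line 4. Since $H\setminus F\subset B_-(A\setminus F)$, the second is at most $I(F:Y|H\setminus F)_t$.
\end{proof}

\subsection{Constancy of the rate}

We now express $\{H,AX\}_t$ through $\rho_H$ alone. The manipulations are of the kind used in \cite{kska2} to deform the modular commutator. The region $V$ is chosen so that none of the new cuts passes through row $0$.

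\begin{lemma}\label{lma:rate}
For all $t$, we have $|\{H,AX\}_t-J|\leq\mathsf CL^3\eps(t)^{1/3}$.
\end{lemma}
\begin{proof}
For operators, we write $\approx$ if their actions on $\psi_t$ differ in norm by at most $\mathsf CL^2\eps(t)^{1/3}$. For numbers, we write $\approx$ if they differ by at most $\mathsf CL^3\eps(t)^{1/3}$. By Lemma \ref{lma:vector}, a bound $I(P:G\setminus G'|G')_t\leq\eps(t)$ implies
$$
K_{PG}\approx K_{PG'}+K_G-K_{G'} .
$$
By \eqref{eq:bracket} and \eqref{eq:moments}, such a relation can be substituted into either argument of a bracket.

Lines 5, 6 and 7 give
$$
K_H\approx (K_A-K_{A\setminus W_A})+(K_B-K_{B\setminus W_B})+K_{V_+}+K_{V_-}-K_{V_0}.
$$
Subregions of $A$ are contained in $AX$, and subregions of $B$ are disjoint from it. Hence
\begin{equation}\label{eq:three}
\{H,AX\}_t\approx\{V_+,AX\}_t+\{V_-,AX\}_t-\{V_0,AX\}_t .
\end{equation}
By Lemma \ref{lma:flowed} and \eqref{eq:flip}, we have two expressions for $K_{AX}$:
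$$
K_{AX}\approx K_A+K_{A_+X}-K_{A_+},\qquad K_{AX}\approx K_{BY}\approx K_B+K_{B_-Y}-K_{B_-}.
$$
The regions $V_-$ and $V_0$ are disjoint from $A_+X$, while $V_+$ is disjoint from $B_-Y$. We use the second expression in the first term of \eqref{eq:three}, and the first expression in the other two terms. The result is
\begin{equation}\label{eq:kappa}
\{H,AX\}_t\approx\kappa:=\{V_+,B\}+\{V_-,A\}-\{V_0,A\}.
\end{equation}
The number $\kappa$ depends only on $\rho_H$, and so it does not depend on $t$.

To compute $\kappa$, we set $t=0$, where $\eps(0)\leq3\delta$. Lines 8 and 9 give
$$
K_{AX}\approx K_{N_Ax_0}+(K_A-K_{N_A})+(K_X-K_{x_0}).
$$
The regions in parentheses are contained in $H$ or disjoint from it, so $\{H,AX\}\approx\{H,N_Ax_0\}$. Lines 1 and 10 give
$$
K_H\approx K_{N_An_1}+(K_{HX}-K_{NX})+(K_{N_B}-K_{n_1}).
$$
Here the regions in parentheses contain $N_Ax_0$ or are disjoint from it, so $\{H,N_Ax_0\}\approx\{N_An_1,N_Ax_0\}=J$. Thus $|\kappa-J|\leq\mathsf CL^3\delta^{1/3}$. Since $\delta\leq\eps(t)$, the lemma follows from \eqref{eq:kappa}.
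\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
We apply Lemma \ref{lma:lightcone} to the triples $(H\setminus N,N,X)$ and $(F,H\setminus F,Y)$. In both cases, the flow in that lemma is the flow of $H$. By lines 1 and 2, we obtain nonnegative functions $d_1,d_2$ such that
$$
\eps(t)\leq3\delta+2L\big(d_1(t)^{1/2}+d_2(t)^{1/2}\big),\qquad\int_{-T}^Td_a(t)^2\,dt\leq\delta e^{2\pi T}.
$$
H\"older's inequality gives $\int_{-T}^Td_a^{1/6}\,dt\leq2T(\delta e^{2\pi T})^{1/12}$. Since $\delta\leq1$, we also have $\delta^{1/3}\leq(\delta e^{2\pi T})^{1/12}$. Therefore
$$
\int_{-T}^T\eps(t)^{1/3}\,dt\leq\mathsf CL\,T\,\big(\delta e^{2\pi T}\big)^{1/12}.
$$
The proposition follows from Lemma \ref{lma:rate}, \eqref{eq:derivative} and \eqref{eq:difference}.
\end{proof}

\section{A lower bound on the entanglement of the edge}\label{sec:bound}

\subsection{The finite-size inequality}

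We keep the notation of Section \ref{sec:edges}. The following theorem is the precise form of \eqref{eq:tradeoff}.

\begin{theorem}\label{thm:finite}
There is a universal constant $\mathsf C_0$ with the following property. For any state $\omega$, any $r,b'\geq1$ and $b\geq2$, and any positive number $\zeta\geq L_A^4I_1+L^{24}\delta^{1/2}$, we have
\begin{equation}\label{eq:finite}
I_2\geq\frac{|J|}{2\pi}\log\frac1\zeta-|J|-\mathsf C_0 .
\end{equation}
The same holds with $|J|$ replaced by any smaller nonnegative number.
\end{theorem}
\begin{proof}
Let $T=\frac1{2\pi}\log(1/\zeta)$. We have to show that $I_2\geq|J|(T-1)-\mathsf C_0$. For $T<1$, this and the last statement follow from $I_2\geq0$. For $T\geq1$, the right-hand side is nondecreasing in $|J|$, so it is enough to prove \eqref{eq:finite}.

Let $T\geq1$. By the choice of $\zeta$,
$$
e^{2\pi T}I_1\leq L_A^{-4},\qquad\delta e^{4\pi T}\leq L^{-48}.
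$$
The second inequality shows that Proposition \ref{prop:drift} applies, with an error of at most $\mathsf CTe^{-\pi T/6}\leq\mathsf C$.

We apply Lemma \ref{lma:lightcone} to the triple $(A,B,C)$. Its function $d$ satisfies $\int_{-T}^Td(t)^2dt\leq L_A^{-4}$. Hence each of the intervals $[-T,-T+1]$ and $[T-1,T]$ contains a time $t$ with $d(t)^2\leq L_A^{-4}$. At such a time,
$$
I_1(t)-I_1(0)\leq2L_A\,d(t)^{1/2}\leq2 .
$$
We choose the interval on which $Jt\geq0$, so that $Jt\geq|J|(T-1)$. Weak monotonicity for $\psi_t$ and Proposition \ref{prop:drift} give
$$
0\leq I_2(t)\leq I_2(0)+\big(I_1(t)-I_1(0)\big)-Jt+\mathsf C\leq I_2(0)-|J|(T-1)+\mathsf C+2 ,
$$
which is \eqref{eq:finite}.
\end{proof}

Note that $I_1$ is multiplied only by a power of $L_A$, which does not depend on $b$ and $b'$. The size of the long regions multiplies only the bulk error $\delta$. We need this in the next subsection, where $I_1$ is not much smaller than $1/b$.

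\subsection{Logarithmic growth}

To measure the entropy of a long interval, we need blocks that are large enough for the area law to be accurate, but small compared to the interval. We call a function $r=r(m)$ {\it admissible} if
$$
\log r(m)=o(\log m)\qquad\text{and}\qquad\eta(r(m))=O(m^{-k})\ \text{ for every }k .
$$
Admissible functions exist. Indeed, $\phi(r)=\inf_{r'\geq r}\log(1/\eta(r'))/\log r'$ is nondecreasing and tends to infinity, and we can let $r(m)$ be the least $r\geq2$ with $\phi(r)\log^2r\geq\log^2m$. If $\eta$ decays exponentially, we can take $r(m)=\lceil\log^2m\rceil$. For an admissible function, the length $\ell=mr$ of the interval satisfies $\log\ell=(1+o(1))\log m$.

\begin{theorem}\label{thm:main}
Let $\omega$ be an edge state with chiral central charge $c_-$. Then for any admissible function $r(m)$ and any choice of the invariant mean,
$$
\liminf_{m\to\infty}\frac{\CE_{r(m)}(m)}{\log m}\geq\frac{|c_-|}{6}.
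$$
\end{theorem}
\begin{proof}
We write $\CE=\CE_{r(m)}$. By concavity, $\CE(m)\geq\min\{\CE(m-1),\CE(m+1)\}$. Since the functions $r(m\pm1)$ are also admissible, it is enough to consider even $m$.

We use the regions of Fig. \ref{fig:regions} with $2\leq b<m$ and $b'=b+2$, together with all their horizontal translates. For large $m$, admissibility gives
\begin{equation}\label{eq:small}
(b+1)\delta\leq1,\qquad L^{24}\delta^{1/2}\leq1/m .
\end{equation}
The regions $AB$ and $C$ have the same width. Taking the mean in Lemma \ref{lma:edge}, we therefore get
\begin{gather}
\big|\overline{I_2}-\CE(2b+2)\big|\leq1,\label{eq:meanI2}\\
\overline{I_1}=\big(\CE(b+2)-\CE(b)\big)-\big(\CE(2b+4)-\CE(2b+2)\big).\label{eq:meanI1}
\end{gather}
Since $I_2\geq0$, the inequality \eqref{eq:meanI2} shows that $\CE(m)\geq-1$ and $\CE(2m)\geq-1$.

From now on, let $b=(m-2)/2$, so that $b\geq m/3$ for $m\geq6$. We set $\Gamma=1+\max\{\CE(m),0\}$. Then $\overline{I_2}\leq\Gamma$ and $\CE(m)\geq\Gamma-2$.

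Let us estimate $\overline{I_1}$. The average slope of $\CE$ on $[m,2m]$ is at least $-\Gamma/m$. By concavity, the same is true on $[m,m+2]$ and on $[b+2,m]$. This gives
$$
\CE(m+2)-\CE(m)\geq-2\Gamma/m,\qquad\CE(b+2)\leq2\Gamma .
$$
The average slope on $[b,b+2]$ is at most the average slope on $[2,b+2]$. Since $\CE(2)=0$, we obtain $\CE(b+2)-\CE(b)\leq4\Gamma/b\leq12\Gamma/m$. By \eqref{eq:meanI1}, $\overline{I_1}\leq14\Gamma/m$.

Let $J_*=\inf_i|J_r(i)|$. By \eqref{eq:small}, we may apply Theorem \ref{thm:finite} to every translate with $\zeta=L_A^4I_1+1/m$ and with $J_*$ in place of $|J|$. We take the mean and use Jensen's inequality for the convex function $\log(1/\zeta)$. Since $\overline\zeta\leq15L_A^4\Gamma/m$, the result is
\begin{equation}\label{eq:explicit}
\Gamma\geq\frac{J_*}{2\pi}\log\frac{m}{15L_A^4\Gamma}-J_*-\mathsf C_0 .
\end{equation}
For those $m$ with $\Gamma\geq\log^2m$, there is nothing to prove. For the others, $\log(15L_A^4\Gamma)=O(\log r+\log\log m)=o(\log m)$. Finally, $r(m)\to\infty$ because $\eta$ is positive, and hence $J_*/2\pi\to|c_-|/6$.
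\end{proof}

\begin{remark}
Suppose $\eta(r)$ and $\sup_i|J_r(i)-\frac\pi3c_-|$ decay exponentially. For $r=\lceil\log^2m\rceil$, the estimate \eqref{eq:explicit} gives
$$
\CE_r(m)\geq\frac{|c_-|}{6}\log\ell-O(\log\log\ell).
$$
\end{remark}

\begin{remark}
The area law is needed only for one representative of the bulk. Suppose a state on the plane is obtained from the state of Example \ref{ex:strip} by a finite depth circuit, and let $\omega'$ be a state on the half-plane that agrees with it outside a strip. If we undo the gates supported in the half-plane, $\omega'$ becomes a state as in Example \ref{ex:strip} with a wider strip. Theorem \ref{thm:main} applies to this state.
\end{remark}

\begin{remark}
Conformal field theory indicates that the coefficient $|J|/2\pi$ in Theorem \ref{thm:finite} is optimal for mixed edges as well as for pure ones. In a purely chiral theory with unit velocity at inverse temperature $\beta$, an interval has entropy $\frac{|c_-|}{6}\log\sinh(\pi\ell/\beta)$ up to a constant. Substituting this into $I_1$ and $I_2$ gives $e^{-6I_1/|c_-|}+e^{-6I_2/|c_-|}=1$ for every $\beta$. It would be interesting to know whether $e^{-6I_1/|c_-|}+e^{-6I_2/|c_-|}\leq1$ holds for all edges, up to bulk errors. Our argument gives only the leading term of this inequality for small $I_1$.
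\end{remark}

It is conjectured that bosonic invertible phases in two dimensions form the group $\ZZ$ generated by the $E_8$ state (see \cite{jst}). This suggests that in every invertible phase, the least possible coefficient of $\log\ell$ is exactly $|c_-|/6$. Theorem \ref{thm:main} supplies the lower bound for phases with a representative that satisfies Definition \ref{def:edge}. The existence of an edge attaining it remains open, even for $c_-=0$.

\appendix

\section{Modular flow of approximate Markov chains}\label{app:markov}

Let $\psi$ be a unit vector in a finite-dimensional Hilbert space $\CH=\CH_P\otimes\CH_Q\otimes\CH_E\otimes\CH_O$, and let $I=I(P:E|Q)$. We define
$$
G_1=K_O-K_{PQ},\qquad G_2=K_{PO}-K_Q,\qquad d(t)=\big\|e^{itG_1}\psi-e^{itG_2}\psi\big\| .
$$
Each $G_a$ is a difference of two commuting operators. By \eqref{eq:flip},
\begin{equation}\label{eq:G}
(G_2-G_1)\psi=(K_{PQ}+K_{QE}-K_Q-K_{PQE})\psi,\qquad\langle\psi,(G_2-G_1)\psi\rangle=I .
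\end{equation}

\subsection{The light cone}

The following estimate belongs to the interpolation approach to the data processing inequality \cite{jrsww,fhsw}; see \cite{yang1,yang2} for closely related statements. The contraction that appears in the proof is the operator form of weak monotonicity \cite{lkh}. We give a complete proof because the exact exponential rate determines the coefficient in Theorem \ref{thm:main}.

\begin{prop}\label{prop:strip}
We have
$$
\int_\RR\frac{\pi\,d(t)^2}{2\sinh^2\pi t}\,dt\leq I .
$$
\end{prop}
\begin{proof}
Complex powers of density matrices are taken on their supports. Let $\Delta_1=\rho_{PQ}\otimes\rho_O^{-1}$ and $\Delta_2=\rho_Q\otimes\rho_{PO}^{-1}$. Since $\psi$ lies in the support of both, $\Delta_a^z\psi=e^{zG_a}\psi$. The function
$$
g(z)=\langle\Delta_2^{-\bar z}\psi,\Delta_1^z\psi\rangle
$$
is entire and bounded on the strip $0\leq\operatorname{Re}z\leq1/2$. It satisfies $g(0)=1$ and $1-\operatorname{Re}g(it)=d(t)^2/2$. By \eqref{eq:G}, $g'(0)=-I$.

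Let us show that $|g(\frac12+it)|\leq1$. We set $v=\rho_{PQ}^{1/2}\rho_Q^{-1/2}$ and $w=\rho_{PO}^{1/2}\rho_O^{-1/2}$. Then $\Delta_2^{-1/2}\Delta_1^{1/2}=wv^*$, and
$$
g(\tfrac12+it)=\langle\Delta_2^{it}\psi,\,wv^*\Delta_1^{it}\psi\rangle .
$$
It is therefore enough to prove that $\|wv^*\|\leq1$. In an orthonormal basis of $\CH_P$, the operators $v$ and $w$ are matrices whose entries $v_{jk}$ and $w_{ik}$ act on $\CH_Q$ and $\CH_O$, respectively. We have $\sum_{j,k}v_{jk}^*v_{jk}=\Tr_P(v^*v)\leq1$, and the same for $w$. For vectors $\xi,\chi\in\CH$ with components $\xi_i,\chi_j$ in this basis, the Cauchy--Schwarz inequality gives
$$
|\langle\xi,wv^*\chi\rangle|=\Big|\sum_{i,j,k}\langle v_{jk}\xi_i,\,w_{ik}\chi_j\rangle\Big|\leq\|\xi\|\,\|\chi\| .
$$

Thus $u=1-\operatorname{Re}g$ is a bounded harmonic function on the strip that is nonnegative on both boundary lines. We write the Poisson formula for $u$ and drop the contribution of the line $\operatorname{Re}z=1/2$. For $0<x<1/2$, this gives
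$$
u(x)\geq\int_\RR\frac{\sin2\pi x}{\cosh2\pi t-\cos2\pi x}\,\frac{d(t)^2}{2}\,dt .
$$
We divide by $x$ and let $x\to0$. The left-hand side tends to $I$, and the kernel tends to $\pi/\sinh^2\pi t$. The proposition follows from Fatou's lemma.
\end{proof}

We combine this with the Alicki--Fannes--Winter inequality \cite[Lemma 2]{winter}. It states that if two states on $PZ$ satisfy $\frac12\|\rho-\rho'\|_1\leq\epsilon\leq1$, then their conditional entropies $S(P|Z)$ differ by at most
$$
2\epsilon\log\dim\CH_P+(1+\epsilon)\,h\Big(\frac{\epsilon}{1+\epsilon}\Big),
$$
where $h$ is the binary entropy. Since $h(p)\leq2\sqrt{p(1-p)}$, this is at most $2(1+\log\dim\CH_P)\sqrt\epsilon$.

\begin{lemma}\label{lma:lightcone}
Let $I(t)$ be the value of $I(P:E|Q)$ in the vector $\psi_t=e^{-itK_{PQ}}\psi$. Then for all $t\in\RR$ and $T>0$,
$$
I(t)\leq I+2(1+\log\dim\CH_P)\,d(t)^{1/2},\qquad\int_{-T}^Td(t)^2\,dt\leq e^{2\pi T}I .
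$$
\end{lemma}
\begin{proof}
The second inequality follows from Proposition \ref{prop:strip}, because $\frac2\pi\sinh^2\pi t\leq e^{2\pi T}$ for $|t|\leq T$.

For the first, we note that $\psi_t=e^{-itK_O}e^{itG_1}\psi$ is at distance $d(t)$ from
$$
\varphi_t=e^{-itK_O}e^{itG_2}\psi=e^{-itK_O}\,e^{-itK_Q}e^{itK_{QE}}\psi ,
$$
where we have used \eqref{eq:flip}. The vector $\varphi_t$ is obtained from $\psi$ by a unitary on $QE$ and a unitary on $O$. Hence $S(P|QE)$ is the same for $\varphi_t$ and for $\psi$. The restrictions of $\psi_t$ and $\varphi_t$ to $PQE$ satisfy $\frac12\|\rho-\rho'\|_1\leq\min\{d(t),1\}$, so the Alicki--Fannes--Winter inequality bounds the change of $S(P|QE)$ along the flow. The flow does not change $S(P|Q)$.
\end{proof}

\subsection{Additivity of modular Hamiltonians}

Let $M=1+\log\dim\CH$. For any region $Z$ and $x\geq0$, the eigenvalues of $\rho_Z$ smaller than $e^{-M-x}$ add up to at most $e^{-x}$. Integrating this tail bound gives
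\begin{equation}\label{eq:moments}
\|K_Z\psi\|\leq\mathsf CM,\qquad\|K_Z^2\psi\|\leq\mathsf CM^2 .
\end{equation}
In the main text, $M\leq2L$.

\begin{lemma}\label{lma:vector}
We have $\|(K_{PQ}+K_{QE}-K_Q-K_{PQE})\psi\|\leq\mathsf CM^2I^{1/3}$.
\end{lemma}
\begin{proof}
For $I\geq1$, this follows from \eqref{eq:moments}, so we assume $I<1$. Since $G_a$ is a difference of two commuting modular Hamiltonians, \eqref{eq:moments} implies $\|G_a^2\psi\|\leq\mathsf CM^2$. By Taylor's formula, for any $t>0$,
$$
\|(G_2-G_1)\psi\|\leq\frac{d(t)}{t}+\mathsf CM^2t .
$$
Let $0<\tau\leq1$. Proposition \ref{prop:strip} gives $\int_0^\tau d(t)^2t^{-2}dt\leq\mathsf CI$, so there is $t\in(0,\tau]$ with $d(t)/t\leq\mathsf C\sqrt{I/\tau}$. Therefore
$$
\|(G_2-G_1)\psi\|\leq\mathsf C\sqrt{I/\tau}+\mathsf CM^2\tau .
$$
We take $\tau=I^{1/3}$, or $\tau\to0$ if $I=0$, and use \eqref{eq:G}.
\end{proof}

\end{document}
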